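\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\ov}{\overline}

\begin{document}

\title{\textbf{A short proof of periodicity for noncommutative
birational rowmotion on a rectangle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the periodicity and reciprocity theorems of
Grinberg and Roby for birational rowmotion on $[p]\times[q]$ over an
arbitrary ring. Each labeling determines a system of three-term linear
equations, and each solution of this system has a boundary word of length
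$p+q$. One telescoping sum shows that rowmotion rotates these words.
Reciprocity at any element of the rectangle follows by rotating a single
word with two blocks of zeros.
\end{abstract}

\section*{Introduction}

This paper gives a short proof that birational rowmotion on a product of
two chains is periodic, up to a twist, when the labels lie in an arbitrary
ring. This theorem and the reciprocity formula behind it are due to
Grinberg and Roby \cite{GriRob23}. We prove both under their original
hypotheses, and we assume no earlier result.

Birational rowmotion, introduced by Einstein and Propp \cite{EinPro21},
updates the labels of a finite poset from top to bottom by a local rational
rule. Over a field, its order on the rectangle $[p]\times[q]$ is $p+q$.
Grinberg and Roby \cite{GriRob15} proved this by adapting an idea of Volkov
\cite{Volkov07}: generic labels are ratios of minors of a matrix, and
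rowmotion shifts the columns of that matrix cyclically. Later proofs use
nonintersecting lattice paths \cite{MusRob19} and the octahedron recurrence
\cite{JohLiu22}.

Over a general ring, neither minors nor genericity arguments are available.
To our knowledge, the only earlier proof in this setting is that of
\cite{GriRob23}; the recent survey \cite{GriRob26} mentions no other. That
proof writes the labels as sums over paths and compares two kinds of path
sums through a ``conversion lemma''. This yields reciprocity on the two
lower edges of the rectangle. An induction with six cases then carries the
formula to the remaining elements.

Our proof needs neither the path sums nor this induction, and it handles
all elements of the rectangle in the same way. We regard a labeling as one
solution of a linear system, and we study the other solutions through their
$p+q$ boundary values. The main step is a ``rotation lemma''
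(Lemma~\ref{lem.rot}): a solution for one labeling gives a solution for the
next, with the boundary values moved one place around a cycle. It is proved
by telescoping a sum and adding two equations. Reciprocity is then read off
from one suitably chosen solution.

Several ingredients come from earlier work. The picture of rowmotion as a
cyclic shift is that of \cite{Volkov07,GriRob15}; the set of all our
boundary words takes the place of their point of a Grassmannian. The
rotation lemma is a relative of the conversion lemma, especially in its
matrix form \cite[Remark~9.3]{GriRob23}, and of the chain shifting lemma of
Johnson and Liu \cite{JohLiu22,JohLiu23}. Rowmotion is also known to rotate
the Stanley--Thomas word \cite{JosRob21}, which is formed from products
rather than from solutions of linear equations. Attaching a linear system
to a nonlinear recurrence is a standard method for integrable systems. It
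appears in the work of Szenes \cite{Szenes06} on Zamolodchikov periodicity,
in the theory of friezes \cite{MOST14}, and, with noncommuting variables, in
the work of Nimmo \cite{Nimmo06}. In that language, our passage from one
solution to the next is a Darboux-type transformation. Finally, the
preliminary steps follow \cite{GriRob23}: the invertibility checks, the
deduction of periodicity from reciprocity, the reduction to an invertible
bottom label, and the form \eqref{eq.dual} of the recurrence.

Sections \ref{sec.row} and \ref{sec.thms} contain the definitions and the
statements, and Section~\ref{sec.per} derives periodicity from reciprocity.
Sections \ref{sec.sys} to \ref{sec.end} prove reciprocity.
Section~\ref{sec.semi} comments on semirings.

\section{Birational rowmotion over a ring}\label{sec.row}

\subsection{Labelings and toggles}

\begin{convention}
Throughout, $\K$ is an associative ring with $1$, and $\ov{z}$ denotes the
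two-sided inverse of $z\in\K$, if there is one. We fix positive integers
$p$ and $q$, put $n=p+q$, and write $[m]=\{1,\ldots,m\}$. The poset
$P=[p]\times[q]$ is ordered componentwise. Adjoining a least element $0$
and a greatest element $1$ gives the poset $\Ph$, whose covering relation
is written $\lessdot$.
\end{convention}

\begin{definition}
A \emph{$\K$-labeling} is a map $f:\Ph\to\K$. The \emph{toggle} at $v\in P$
replaces the single label $f(v)$ by
\[
\Big(\sum_{u\lessdot v}f(u)\Big)\cdot\ov{f(v)}\cdot
\ov{\sum_{u\gtrdot v}\ov{f(u)}},
\]
where $u$ ranges over $\Ph$. \emph{Birational rowmotion} $R$ toggles every
element of $P$ once, running through a linear extension from top to bottom.
If one of the required inverses does not exist, then the result is the
symbol $\bot$ (``undefined''). We set $R\bot=\bot$.
\end{definition}

Given a $\K$-labeling $f$, we always write
\[
a=f(0),\qquad b=f(1),\qquad x_t=R^tf .
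\]
The labels $a$ and $b$ never change. When $v$ is toggled, the elements
above it have already been toggled and those below it have not. Hence, if
$x_{t+1}\neq\bot$, then
\begin{equation}\label{eq.rec}
x_{t+1}(v)=\Big(\sum_{u\lessdot v}x_t(u)\Big)\cdot\ov{x_t(v)}\cdot
\ov{\sum_{u\gtrdot v}\ov{x_{t+1}(u)}}\qquad\text{for all }v\in P,
\end{equation}
and all inverses in this formula exist. This also shows that the choice of
linear extension does not matter.

\subsection{Invertibility of the labels}

\begin{lemma}\label{lem.inv}
Let $\ell\geq1$ and $R^\ell f\neq\bot$.
\begin{enumerate}
\item[\textbf{(a)}] The label $b$ and all $x_t(v)$ with $t<\ell$ and
$v\in P$ are invertible.
\item[\textbf{(b)}] If $\ell\geq2$, then $a$ is invertible.
\item[\textbf{(c)}] If $a$ is invertible, then so is $x_\ell(v)$ for every
$v\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverses required for \textbf{(a)} occur in \eqref{eq.rec}. For
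$t<\ell$, the same formula writes $x_{t+1}(1,1)$ as $a$ times an invertible
element. Taking $t=0$ and using \textbf{(a)} gives \textbf{(b)}. Taking
$t=\ell-1$ gives \textbf{(c)} for $v=(1,1)$. Every other $v\in P$ covers an
element of $P$, so $\ov{x_\ell(v)}$ occurs in \eqref{eq.rec}.
\end{proof}

\section{The rectangle: the two theorems}\label{sec.thms}

The results to be proved are Theorems 4.7 and 4.8 of \cite{GriRob23}.

\begin{theorem}[Periodicity]\label{thm.per}
Let $f$ be a $\K$-labeling with $R^{p+q}f\neq\bot$. Then $a$ and $b$ are
invertible, and
\[
(R^{p+q}f)(v)=a\ov{b}\cdot f(v)\cdot\ov{a}b\qquad\text{for all }v\in\Ph.
\]
\end{theorem}

\begin{theorem}[Reciprocity]\label{thm.rec}
Let $(i,j)\in P$, let $\ell\geq i+j-1$ be an integer, and let $f$ be a
$\K$-labeling with $R^\ell f\neq\bot$. Then
\[
(R^\ell f)(i,j)=a\cdot\ov{(R^{\ell-i-j+1}f)(p+1-i,\ q+1-j)}\cdot b.
\]
\end{theorem}

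We use the abbreviations $i'=p+1-i$ and $j'=q+1-j$.

\section{Reciprocity implies periodicity}\label{sec.per}

\begin{proof}[Proof of Theorem \ref{thm.per} from Theorem \ref{thm.rec}]
Since $n\geq2$, Lemma~\ref{lem.inv} shows that $a$ and $b$ are invertible.
For $v=0$ and $v=1$, the formula reduces to $a=a$ and $b=b$. For $v=(i,j)$,
we have $n-i-j+1=i'+j'-1$, so two applications of Theorem~\ref{thm.rec}
give
\[
x_n(i,j)=a\cdot\ov{x_{i'+j'-1}(i',j')}\cdot b
=a\cdot\ov{a\cdot\ov{f(i,j)}\cdot b}\cdot b
=a\ov{b}\cdot f(i,j)\cdot\ov{a}b.\qedhere
\]
\end{proof}

\section{Proof of reciprocity: the linear system}\label{sec.sys}

Fix $\ell\geq1$ and a $\K$-labeling $f$ with $R^\ell f\neq\bot$.

We may assume that $a$ is invertible. For $\ell\geq2$, this is
Lemma~\ref{lem.inv}~\textbf{(b)}. For $\ell=1$, Theorem~\ref{thm.rec}
concerns only $(i,j)=(1,1)$, and $a$ enters the computation of $Rf$ only as
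the leftmost factor in the last toggle, at $(1,1)$. So it suffices to prove
the claim with $a$ replaced by $1$, and then to multiply it by $a$ on the
left.

By Lemma~\ref{lem.inv}, we can now define $y_t(v)=\ov{x_t(v)}$ for $v\in P$
and $0\leq t\leq\ell$. Extend $x_t$ and $y_t$ from $P$ to $\mathbb{Z}^2$ by
\[
x_t(0,1)=a,\qquad y_t(p+1,q)=\ov{b},
\]
letting all their other values outside $P$ be zero. For $(i,j)\in P$ and
$0\leq t\leq\ell$, put
\begin{equation}\label{eq.c}
c_t(i,j)=\big(x_t(i-1,j)+x_t(i,j-1)\big)\,y_t(i,j).
\end{equation}
For $t<\ell$, the recurrence \eqref{eq.rec} says that
$x_{t+1}(i,j)=c_t(i,j)\cdot\ov{y_{t+1}(i+1,j)+y_{t+1}(i,j+1)}$. Thus, for
$t<\ell$, the element $c_t(i,j)$ is invertible and satisfies
\begin{equation}\label{eq.dual}
y_{t+1}(i,j)\,c_t(i,j)=y_{t+1}(i+1,j)+y_{t+1}(i,j+1).
\end{equation}

\begin{definition}
Let $0\leq t\leq\ell$.
\begin{enumerate}
\item[\textbf{(a)}] A \emph{$t$-solution} is an array $g$ of elements of
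$\K$, with rows $i=0,\ldots,p$ and columns $j=0,\ldots,q$, such that column
$0$ is zero and
\begin{equation}\label{eq.lin}
c_t(i,j)\,g(i,j)=g(i-1,j)+g(i,j-1)\qquad\text{for all }(i,j)\in P.
\end{equation}
\item[\textbf{(b)}] The \emph{boundary word} $(w_1,\ldots,w_n)$ of $g$ is
given by
\[
w_{i+j}=(-1)^{j-1}g(i,j)\qquad\text{for }
(i,j)=(0,1),\ldots,(0,q),(1,q),\ldots,(p,q).
\]
\end{enumerate}
\end{definition}

By \eqref{eq.c}, the array $x_t$ is itself a $t$-solution.

\section{Proof of reciprocity: two lemmas on rows}

\begin{lemma}\label{lem.free}
Let $t<\ell$ and $0\leq i\leq p$. The entries $g(i,1),\ldots,g(i,q)$ of a
$t$-solution $g$ can be prescribed arbitrarily. The first $j$ of them
determine the columns $0,\ldots,j$ of $g$.
\end{lemma}

\begin{proof}
Suppose that column $k-1$ is known. Since $c_t(r,k)$ is invertible, the
equation \eqref{eq.lin} at $(r,k)$ determines each of $g(r-1,k)$ and
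$g(r,k)$ from the other. Hence any value of $g(i,k)$ extends in exactly one
way to column $k$.
\end{proof}

\begin{lemma}\label{lem.zeros}
Let $g$ be a $t$-solution with boundary word $w$. Let $0\leq i\leq p$ and
$j\in[q]$. Then
\[
g(i,k)=0\text{ for all }j<k\leq q
\quad\Longleftrightarrow\quad
w_{i+k}=0\text{ for all }j<k\leq q.
\]
If these conditions hold, then $w_{i+j}=(-1)^{j-1}g(i,j)$.
\end{lemma}

\begin{proof}
Both statements follow from the unitriangular relations
\[
(-1)^{j-1}g(i,j)\in w_{i+j}+\sum_{k=j+1}^{q}\K\,w_{i+k}
\qquad(0\leq i\leq p,\ j\in[q]),
\]
which we check by downward induction on $j$. They hold by definition if
$j=q$ or $i=0$. Otherwise, \eqref{eq.lin} gives
$g(i,j)=-g(i-1,j+1)+c_t(i,j+1)\,g(i,j+1)$, and we apply the induction
hypothesis to the two entries on the right.
\end{proof}

\section{The rotation lemma}

In this section, $g$ is a $t$-solution with $t<\ell$, and we write
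$x=x_{t+1}$ and $y=y_{t+1}$. Define
\begin{equation}\label{eq.h}
h(i,j)=\sum_{k=j}^{q}y(i,k)\,g(i-1,k)
\qquad\text{for }i\in[p+1]\text{ and }j\in[q].
\end{equation}

\begin{lemma}\label{lem.tel}
Let $(i,j)\in P$.
\begin{enumerate}
\item[\textbf{(a)}] We have $h(i+1,j)=h(i,j)+y(i,j)\,g(i,j-1)$.
\item[\textbf{(b)}] If column $j-1$ of $g$ is zero, then
$h(i,j)=\ov{b}\,g(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Multiply the equation \eqref{eq.lin} at $(i,k)$ by $y(i,k)$ on
the left. By \eqref{eq.dual}, the result can be written as
\[
y(i+1,k)\,g(i,k)-y(i,k)\,g(i-1,k)=y(i,k)\,g(i,k-1)-y(i,k+1)\,g(i,k).
\]
Sum over $k=j,\ldots,q$. The left side becomes $h(i+1,j)-h(i,j)$. The right
side telescopes to $y(i,j)\,g(i,j-1)$, because $y(i,q+1)=0$.

\textbf{(b)} Part \textbf{(a)} gives $h(i,j)=h(i+1,j)=\cdots=h(p+1,j)$, and
$h(p+1,j)=\ov{b}\,g(p,q)$ by the definition of $y$ in row $p+1$.
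\end{proof}

\begin{lemma}[Rotation lemma]\label{lem.rot}
If $g$ has boundary word $(w_1,\ldots,w_n)$, then there is a
$(t+1)$-solution with boundary word
\[
\big((-1)^{q-1}a\ov{b}\,w_n,\ w_1,\ \ldots,\ w_{n-1}\big).
\]
\end{lemma}

\begin{proof}
Let $g^+$ be the array whose column $0$ is zero and whose other entries are
\[
g^+(i,j)=x(i,j)\,h(i,j),\qquad g^+(0,j)=x(0,j)\,h(1,j)-g(0,j-1)
\]
for $i\in[p]$ and $j\in[q]$. Every $(i,j)\in P$ satisfies
\begin{align}
x(i-1,j)\,h(i,j)&=g^+(i-1,j)+g(i-1,j-1),\label{eq.one}\\
x(i,j-1)\,h(i,j)&=g^+(i,j-1)-g(i-1,j-1).\label{eq.two}
\end{align}
Indeed, for $i=1$, the equality \eqref{eq.one} is the definition of
$g^+(0,j)$. For $i>1$, it is Lemma~\ref{lem.tel}~\textbf{(a)} at $(i-1,j)$,
multiplied by $x(i-1,j)$ on the left. For $j=1$, all terms of
\eqref{eq.two} vanish. For $j>1$, it follows from
$h(i,j)=h(i,j-1)-y(i,j-1)\,g(i-1,j-1)$, which is clear from \eqref{eq.h}.

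Adding \eqref{eq.one} and \eqref{eq.two}, and using \eqref{eq.c}, we get
\[
c_{t+1}(i,j)\,g^+(i,j)=g^+(i-1,j)+g^+(i,j-1).
\]
So $g^+$ is a $(t+1)$-solution. Lemma~\ref{lem.tel}~\textbf{(b)} gives
$g^+(0,1)=a\,h(1,1)=a\ov{b}\,g(p,q)$. The definitions give
$g^+(0,j)=-g(0,j-1)$ for $1<j\leq q$ and $g^+(i,q)=g(i-1,q)$ for $i\in[p]$.
Hence $g^+$ has the stated boundary word.
\end{proof}

\section{Proof of reciprocity: rotating one word}\label{sec.end}

\begin{proof}[Proof of Theorem \ref{thm.rec}]
Put $s=\ell-i-j+1$, so that $0\leq s<\ell$, and put $z=x_s(i',j')$. By
Lemma~\ref{lem.free}, there is an $s$-solution whose row $i'$ has the
entries
\[
x_s(i',1),\ \ldots,\ x_s(i',j'),\ 0,\ \ldots,\ 0
\]
in columns $1,\ldots,q$, and this solution agrees with $x_s$ in columns
$0,\ldots,j'$. Its boundary word therefore begins with $a$, followed by
$j'-1=q-j$ zeros. By Lemma~\ref{lem.zeros}, the letter in position $i'+j'$
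is $(-1)^{q-j}z$, and it is followed by $q-j'=j-1$ zeros. So the word is
\[
\big(\,a,\ \underbrace{0,\ldots,0}_{q-j},\ \underbrace{*,\ldots,*}_{p-i},\
(-1)^{q-j}z,\ \underbrace{0,\ldots,0}_{j-1},\
\underbrace{*,\ldots,*}_{i-1}\,\big),
\]
where the stars stand for letters whose values do not matter. Apply
Lemma~\ref{lem.rot} a total of $i+j-2$ times. The result is an
$(\ell-1)$-solution $g$ with boundary word
\[
\big(\,\underbrace{0,\ldots,0}_{j-1},\ \underbrace{*,\ldots,*}_{i-1},\
a,\ \underbrace{0,\ldots,0}_{q-j},\ \underbrace{*,\ldots,*}_{p-i},\
(-1)^{q-j}z\,\big).
\]
For this $g$ and $t=\ell-1$, we compute the sum $h(i,j)$ of \eqref{eq.h} in
two ways.

The first $j-1$ letters vanish, so column $j-1$ of $g$ is zero by
Lemma~\ref{lem.free} (compare row $0$ of $g$ with that of the zero
solution). The last letter says that $g(p,q)=(-1)^{j-1}z$. Thus
Lemma~\ref{lem.tel}~\textbf{(b)} yields
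\[
h(i,j)=(-1)^{j-1}\,\ov{b}\,z.
\]

The letter $a$ is in position $(i-1)+j$ and is followed by $q-j$ zeros. By
Lemma~\ref{lem.zeros}, we have $g(i-1,j)=(-1)^{j-1}a$ and $g(i-1,k)=0$ for
$j<k\leq q$. Only the first term of \eqref{eq.h} remains, so
\[
h(i,j)=(-1)^{j-1}\,\ov{x_\ell(i,j)}\,a.
\]

Therefore $\ov{x_\ell(i,j)}\,a=\ov{b}\,z$. Since $z$ is invertible, this
gives $x_\ell(i,j)=a\,\ov{z}\,b$, as required.
\end{proof}

By Section~\ref{sec.per}, Theorem~\ref{thm.per} is now proved too.

\begin{example}
Take $p=q=2$, $(i,j)=(1,2)$ and $\ell=2$, so that $s=0$ and
$(i',j')=(2,1)$. Write $\alpha=f(1,1)$, $\beta=f(2,1)$, $\gamma=f(1,2)$ and
$e=\alpha\ov{\gamma}(\beta+\gamma)$. With row $0$ on top and column $0$
omitted, the $0$-solution and the $1$-solution used in the proof are
\[
\begin{pmatrix}a&-e\\ \alpha&-\beta\\ \beta&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&-a\\ 0&-e\\ 0&-\beta\end{pmatrix}.
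\]
Their boundary words are $(a,e,\beta,0)$ and $(0,a,e,\beta)$. The two
values found for $h(1,2)$ are $-\ov{b}\beta$ and $-\ov{x_2(1,2)}\,a$, whence
$(R^2f)(1,2)=a\ov{\beta}b$.
\end{example}

\section{A note on semirings}\label{sec.semi}

Grinberg and Roby ask whether Theorems \ref{thm.per} and \ref{thm.rec}
extend to noncommutative semirings \cite[Section~12]{GriRob23}, and they
report in \cite{GriRob26} that this is still open. Our argument does not
answer that question. It uses subtraction both to build a solution from a
prescribed row and to rotate it.

\end{document}
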